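# A short proof that Galois coverings do not increase the Krull–Gabriel dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pastuszak proved that KG(R) ≤ KG(A) for every Galois covering R → A of locally bounded categories. He did so by showing that two adjoint functors Φ and Θ agree, and are exact and faithful, on finitely presented functors. We prove the whole theorem in about a page. The point is that Θ is computed by an inverse limit of finite-dimensional vector spaces, and is therefore exact. The argument also applies to functors that are not coverings, and it removes a hypothesis from the known criterion for KG(R) = KG(A).

## 1. The theorem

### Notation

Let $K$ be a field and $D=\operatorname{Hom}_K(-,K)$. For a skeletally small $K$-category $\mathcal C$, let $\operatorname{Mod}\mathcal C$ be the category of contravariant $K$-linear functors from $\mathcal C$ to vector spaces.

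Throughout, $R$ and $A$ are locally bounded $K$-categories. Of this condition we use only that $\bigoplus_yR(x,y)$ and $\bigoplus_yR(y,x)$ are finite-dimensional for each object $x$, and likewise for $A$. Let $\mathcal R=\operatorname{mod}R$ and $\mathcal A=\operatorname{mod}A$ be the categories of modules of finite total dimension. For any $R$-module $Y$, possibly infinite-dimensional, put
$$h_Y=\operatorname{Hom}_R(-,Y)|_{\mathcal R}\in\operatorname{Mod}\mathcal R .$$

The category $\mathcal F(R)\subseteq\operatorname{Mod}\mathcal R$ of *finitely presented functors* consists of the cokernels of the maps $h_f$, for $f$ a morphism of $\mathcal R$. These functors take finite-dimensional values. They form an abelian category in which exactness is tested pointwise [Au, Fr].

The *Krull–Gabriel filtration* of a skeletally small abelian category $\mathcal C$ starts with $\mathcal C_{-1}=0$. The Serre subcategory $\mathcal C_{\alpha+1}$ consists of the objects of finite length in $\mathcal C/\mathcal C_\alpha$, and one takes unions at limit ordinals. The dimension $\operatorname{KG}(\mathcal C)$ is the least $\alpha$ with $\mathcal C_\alpha=\mathcal C$, or $\infty$ if there is none. One sets $\operatorname{KG}(R)=\operatorname{KG}(\mathcal F(R))$.

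Let a group $G$ act on $R$ by $K$-linear automorphisms, freely on objects. A $K$-linear functor $F\colon R\to A$ is a *Galois $G$-covering* if $Fg=F$ for all $g\in G$, the fibre over each object of $A$ is a $G$-orbit, and $F$ induces bijections
$$\bigoplus_{g\in G}R(gx,y)\longrightarrow A(Fx,Fy)\longleftarrow\bigoplus_{g\in G}R(x,gy).$$

We need three elementary facts about the pull-up $F_\bullet\colon\operatorname{Mod}A\to\operatorname{Mod}R$, $X\mapsto X\circ F$. They are classical [BG, Ga] and are verified in the appendix.

- **(F1)** $F_\bullet$ has a left adjoint $F_\lambda$ and a right adjoint $F_\rho$.
- **(F2)** $F_\lambda$ and $F_\rho$ restrict to the same functor $\mathcal R\to\mathcal A$.
- **(F3)** Every $M\in\mathcal R$ is a direct summand of $F_\bullet F_\lambda M$.

### Statement

**Theorem** (Pastuszak [P2, Theorem 1.2], for $K$ algebraically closed). *Let $F\colon R\to A$ be a Galois $G$-covering.*

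1. *The functor $\Psi\colon\operatorname{Mod}\mathcal A\to\operatorname{Mod}\mathcal R$, $U\mapsto U\circ F_\lambda$, has a left adjoint $\Phi$ and a right adjoint $\Theta$, given by*
$$(\Phi T)(X)=T\otimes_{\mathcal R}\operatorname{Hom}_A(X,F_\lambda-),\qquad(\Theta T)(X)=\operatorname{Hom}\bigl(\operatorname{Hom}_A(F_\lambda-,X),\,T\bigr).$$
2. *$\Phi$ and $\Theta$ restrict to isomorphic, exact, faithful functors $\mathcal F(R)\to\mathcal F(A)$.*
3. *$\operatorname{KG}(R)\le\operatorname{KG}(A)$.*

### Previous work

Part (1) is formal, and (3) follows from (2) by a standard lemma. The substance is (2).

Pastuszak [P1] first treated the case where $R$ is locally support-finite and $G$ is torsion-free with finitely many orbits. In that case each $F_\bullet X$ with $X\in\mathcal A$ is a direct sum of finite-dimensional modules, so one can evaluate a functor on it summand by summand.

The general case is proved in [P2], surveyed in [P3] and applied in [EJP]. I know of no other proof of it in the literature. Sardar [Sa] has since treated skew group algebras of finite abelian groups, where no infinite-dimensional modules occur.

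The proof in [P2] has four stages:

- a lemma on extending homomorphisms by zero (Lemma 3.5);
- a factorization result for maps out of infinite-dimensional modules, using modules induced from finite subcategories (Proposition 3.6);
- the construction of an explicit map $\Phi\to\Theta$, with checks that it is well defined, injective, surjective and natural in both variables, from which exactness is deduced (Theorem 3.7(1));
- a separate diagram chase for faithfulness (Theorem 3.7(2)).

### What is new

We reverse the order and prove first that $\Theta$ is exact, from the formula
$$(\Theta T)(X)\cong\varprojlim\,\{\,T(Y')\ :\ Y'\subseteq F_\bullet X\text{ a finite-dimensional submodule}\,\}.$$
Preservation of finite presentation and the isomorphism $\Phi\cong\Theta$ then need to be checked only on representable functors, where they amount to (F1) and (F2). Faithfulness amounts to (F3). None of the four stages above is needed. We also avoid a projectivity assertion in [P2] that fails in general (see the remark ending Section 2).

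Section 3 gives two extensions: the inequality for all cleaving functors, and the equality theorem [P2, Theorem 4.12] without its hypothesis of interval finiteness.

The tools are old. Writing $h_Y$ as a direct limit of representable functors is standard [CB], as is the exactness of inverse limits of finite-dimensional spaces [Je]. The construction is dual to the extension of covariant functors along direct limits used in the model theory of modules [Pr]. We prove what we need.

## 2. The proof

**Lemma 1.** *Let $Y$ be any $R$-module.*

(a) *The natural map $\operatorname{Hom}_R(Y,N)\to\operatorname{Hom}(h_Y,h_N)$ is bijective for every $N\in\mathcal R$.*

(b) *The functor $\operatorname{Hom}(h_Y,-)$ is exact on $\mathcal F(R)$.*

*Proof.* The modules $R(-,x)$ are finite-dimensional, so $Y$ is the directed union of its finite-dimensional submodules $Y_i$. Every map from an object of $\mathcal R$ to $Y$ lands in some $Y_i$, so $h_Y=\varinjlim h_{Y_i}$. By Yoneda's lemma,
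$$\operatorname{Hom}(h_Y,T)\cong\varprojlim T(Y_i),$$
naturally in $T$. For $T=h_N$ the right side is $\varprojlim\operatorname{Hom}_R(Y_i,N)=\operatorname{Hom}_R(Y,N)$. This gives (a).

For $T\in\mathcal F(R)$ the spaces $T(Y_i)$ are finite-dimensional, so
$$\varprojlim T(Y_i)\cong\varprojlim DD\,T(Y_i)\cong D\varinjlim D\,T(Y_i),$$
naturally in $T$. Evaluation, $D$ and directed colimits of vector spaces are all exact. This gives (b). ∎

The next lemma is standard [Kr, Appendix B].

**Lemma 2.** *If $E\colon\mathcal C\to\mathcal D$ is an exact faithful functor between skeletally small abelian categories, then $\operatorname{KG}(\mathcal C)\le\operatorname{KG}(\mathcal D)$.*

*Proof.* For a Serre subcategory $\mathcal S$, the quotient functor $\mathcal C\to\mathcal C/\mathcal S$ is exact with kernel $\mathcal S$. Subobjects lift along it, and hence so do finite chains of subobjects, by taking partial sums of lifts. So the length of $T$ in $\mathcal C/\mathcal S$ is the supremum, over finite chains of subobjects of $T$ in $\mathcal C$, of the number of factors outside $\mathcal S$.

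It suffices to show, by induction on $\alpha$, that $ET\in\mathcal D_\alpha$ implies $T\in\mathcal C_\alpha$. For $\alpha=-1$ this follows from faithfulness, and limit steps are immediate. Suppose it holds for $\alpha$. Then $E$ sends a chain in $T$ with $n$ factors outside $\mathcal C_\alpha$ to a chain in $ET$ with at least $n$ factors outside $\mathcal D_\alpha$. So the length of $T$ in $\mathcal C/\mathcal C_\alpha$ is at most the length of $ET$ in $\mathcal D/\mathcal D_\alpha$. This proves the claim for $\alpha+1$. ∎

**Proposition 3.** *Let $P\colon\mathcal A\to\operatorname{Mod}R$ and $Q\colon\mathcal R\to\mathcal A$ be $K$-linear functors such that*

(i) *$\operatorname{Hom}_R(PX,N)\cong\operatorname{Hom}_A(X,QN)$, naturally in $X\in\mathcal A$ and $N\in\mathcal R$;*

(ii) *every $M\in\mathcal R$ is a direct summand of $PX$ for some $X\in\mathcal A$.*

*Then $(ET)(X)=\operatorname{Hom}(h_{PX},T)$ defines an exact faithful functor $E\colon\mathcal F(R)\to\mathcal F(A)$, and $Eh_N\cong h_{QN}$ naturally in $N\in\mathcal R$. In particular, $\operatorname{KG}(R)\le\operatorname{KG}(A)$.*

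*Proof.* By Lemma 1(b), $E\colon\mathcal F(R)\to\operatorname{Mod}\mathcal A$ is exact. By Lemma 1(a) and (i), $Eh_N\cong h_{QN}$ naturally in $N$. Hence $E(\operatorname{Coker}h_f)\cong\operatorname{Coker}h_{Qf}$ lies in $\mathcal F(A)$.

If $M$ is a summand of $PX$, then $T(M)=\operatorname{Hom}(h_M,T)$ is a summand of $(ET)(X)$, naturally in $T$. So by (ii), a morphism $\eta$ with $E\eta=0$ has $\eta_M=0$ for all $M\in\mathcal R$. Thus $E$ is faithful, and Lemma 2 gives the inequality. ∎

**Proof of the Theorem.** The Yoneda and co-Yoneda isomorphisms give
$$(\Psi U)(M)\cong\operatorname{Hom}(h_{F_\lambda M},U)\cong U\otimes_{\mathcal A}\operatorname{Hom}_A(F_\lambda M,-).$$
By tensor–Hom adjunction, the first expression has left adjoint $\Phi$ and the second has right adjoint $\Theta$. This is the usual proof of (1).

By (F1)–(F3), Proposition 3 applies to $P=F_\bullet$ and $Q=F_\rho|_{\mathcal R}=F_\lambda|_{\mathcal R}$. This proves (3).

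Since $\operatorname{Hom}_A(F_\lambda-,X)\cong h_{F_\bullet X}$, the resulting functor $E$ is the restriction of $\Theta$. So $\Theta$ restricts to an exact faithful functor $\mathcal F(R)\to\mathcal F(A)$, with $\Theta h_N\cong h_{F_\lambda N}$. The left adjoint $\Phi$ is right exact, and $\Phi h_N\cong h_{F_\lambda N}$ by co-Yoneda.

Thus $\Phi$ and $\Theta$ are right exact on $\mathcal F(R)$ and naturally isomorphic on representable functors. Applying both to a presentation $h_M\to h_N\to T\to0$ gives $\Phi T\cong\Theta T$. This is natural in $T$, because morphisms lift to projective presentations. This proves (2). ∎

**Remark.** The surjectivity step in [P2, proof of Theorem 3.7] uses the assertion that $h_{F_\bullet X}$ is projective. This can fail.

Let $R$ be the infinite zigzag covering the Kronecker algebra, and let $X=(K\rightrightarrows K)$ with both maps the identity. Then $Y=F_\bullet X$ has $K$ at every vertex and the identity on every arrow, so $\operatorname{End}Y=K$. If $h_Y$ were projective, the epimorphism $\bigoplus_i h_{Y_i}\to h_Y$ would split. Evaluating at the modules $R(-,x)$ would split $\bigoplus_iY_i\to Y$. Some composite $Y\to Y_i\to Y$ would then be nonzero, hence invertible. This is impossible because $Y_i$ is finite-dimensional.

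Lemma 1 supplies the weaker lifting property that this step actually requires.

## 3. Two extensions

This section is not needed for the Theorem.

When $P$ takes finite-dimensional values, the functor $E$ of Proposition 3 is simply $T\mapsto T\circ P$. That case is the known method of admissible functors [JPB]. Lemma 1 is what allows infinite-dimensional values, and with it the covering hypothesis can be dropped.

**Corollary 4.** *Let $F\colon R\to A$ be any $K$-linear functor such that every $M\in\mathcal R$ is a direct summand of $X\circ F$ for some $X\in\mathcal A$. Then $\operatorname{KG}(R)\le\operatorname{KG}(A)$.*

*Proof.* By tensor–Hom adjunction, $F_\bullet$ has the right adjoint $(F_\rho N)(a)=\operatorname{Hom}_R(A(F-,a),N)$. For $N\in\mathcal R$,
$$\dim F_\rho N\le\sum_x\Bigl(\dim N(x)\cdot\sum_a\dim A(Fx,a)\Bigr)<\infty .$$
Apply Proposition 3 with $P=F_\bullet$ and $Q=F_\rho$. ∎

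This includes the *cleaving functors* of [BGRS], for which the unit $M\to F_\bullet F_\lambda M$ has a natural retraction. Indeed, $F_\lambda M$ lies in $\mathcal A$, being a quotient of a finite sum of modules $A(-,Fx)$.

Proposition 3 also gives the reverse inequality. Recall that $R$ is *locally support-finite* if, for each object $x$, the indecomposable $M\in\mathcal R$ with $M(x)\ne0$ all vanish outside one finite set of objects.

**Corollary 5.** *Let $F\colon R\to A$ be a Galois $G$-covering. Then $\operatorname{KG}(R)=\operatorname{KG}(A)$ in each of the following cases.*

(a) *There is a finite set $S$ of objects of $R$ such that every indecomposable in $\mathcal A$ is a direct summand of $F_\lambda M$ for some $M\in\mathcal R$ vanishing outside $S$.*

(b) *$K$ is algebraically closed, $R$ is locally support-finite, and $G$ is torsion-free with finitely many orbits on objects.*

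Pastuszak proved (b) under the further hypothesis that $R$ is *intervally finite*, meaning that finite sets of objects have finite convex hulls; see [P2, Theorems 4.10 and 4.12]. We follow his idea of a fundamental domain, but do not need the domain to be convex.

*Proof.* (a) For an $R$-module $Y$, let $Y_S$ be its largest submodule vanishing outside $S$, and $Y^S$ its largest such quotient. For $M\in\mathcal R$ and $X\in\mathcal A$ there are natural isomorphisms
$$\operatorname{Hom}_A(F_\lambda(M^S),X)\cong\operatorname{Hom}_R(M^S,F_\bullet X)\cong\operatorname{Hom}_R(M,(F_\bullet X)_S).$$
The second holds because both sides are the space of maps $M\to F_\bullet X$ whose image vanishes outside $S$. The module $(F_\bullet X)_S$ is finite-dimensional because $S$ is finite.

Apply Proposition 3 with the roles of $R$ and $A$ exchanged, taking $PM=F_\lambda(M^S)$ and $QX=(F_\bullet X)_S$. We have just checked (i), and (ii) follows from the hypothesis by taking finite direct sums. Hence $\operatorname{KG}(A)\le\operatorname{KG}(R)$, and the Theorem gives equality.

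(b) We use the density theorem of Dowbor, Lenzing and Skowroński [DLS, DS]: under the hypotheses of (b), every indecomposable in $\mathcal A$ is isomorphic to $F_\lambda M$ for some indecomposable $M\in\mathcal R$.

Choose orbit representatives $x_1,\dots,x_n$. Translating $M$ by an element of $G$ does not change $F_\lambda M$ up to isomorphism, so we may assume that $M(x_j)\neq0$ for some $j$. By local support-finiteness, all such $M$ vanish outside one finite set. Now apply (a). ∎

## Appendix. Verification of (F1)–(F3)

Let $u\in A(a,b)$, and let $x$ and $y$ range over the fibres of $a$ and $b$ respectively. For each $y$ there are unique $u_{yx}\in R(x,y)$, almost all zero, with $u=\sum_xF(u_{yx})$. Uniqueness gives $u_{gy,gx}=g\,u_{yx}$. Hence also $u=\sum_yF(u_{yx})$ for each $x$.

So the matrix $(u_{yx})$ has finitely many nonzero entries in each row and column. Again by uniqueness, composition in $A$ corresponds to matrix multiplication. For an $R$-module $M$, the matrices $(M(u_{yx}))$ therefore define $A$-modules
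$$(F_\lambda M)(a)=\bigoplus_{Fx=a}M(x)\ \subseteq\ \prod_{Fx=a}M(x)=(F_\rho M)(a).$$
For $M\in\mathcal R$ these are equal and have the same total dimension as $M$. This is (F2).

For $r\in R(x,y)$, the matrix of $Fr$ has the entry $r$ in position $(y,x)$, and zeros elsewhere in that row and column. So the coordinate inclusions $M\to F_\bullet F_\lambda M$ and the coordinate projections $F_\bullet F_\rho M\to M$ are $R$-linear. Their composite is the identity. This is (F3).

It follows also that the components of an $A$-linear map $F_\lambda M\to X$ form an $R$-linear map $\varphi\colon M\to F_\bullet X$. Likewise the components of an $A$-linear map $X\to F_\rho M$ form an $R$-linear map $\psi\colon F_\bullet X\to M$. Conversely, if $\varphi$ and $\psi$ are $R$-linear, the two expansions of $u$ give
$$\sum_x\varphi_x\,M(u_{yx})=X(u)\,\varphi_y,\qquad\sum_yM(u_{yx})\,\psi_y=\psi_x\,X(u).$$
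These equations say that the maps with components $\varphi_x$ and $\psi_x$ are $A$-linear. This is (F1). ∎

## References

- [Au] M. Auslander, *Coherent functors*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189–231.
- [BGRS] R. Bautista, P. Gabriel, A. V. Roiter, L. Salmerón, *Representation-finite algebras and multiplicative bases*, Invent. Math. 81 (1985), 217–285.
- [BG] K. Bongartz, P. Gabriel, *Covering spaces in representation-theory*, Invent. Math. 65 (1982), 331–378.
- [CB] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994), 1641–1674.
- [DLS] P. Dowbor, H. Lenzing, A. Skowroński, *Galois coverings of algebras by locally support-finite categories*, Lecture Notes in Math. 1177, Springer, 1986, 91–93.
- [DS] P. Dowbor, A. Skowroński, *Galois coverings of representation-infinite algebras*, Comment. Math. Helv. 62 (1987), 311–337.
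- [EJP] K. Erdmann, A. Jaworska-Pastuszak, G. Pastuszak, *On Krull-Gabriel dimension of weighted surface algebras*, arXiv:2503.22295.
- [Fr] P. Freyd, *Representations in abelian categories*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95–120.
- [Ga] P. Gabriel, *The universal cover of a representation-finite algebra*, Lecture Notes in Math. 903, Springer, 1981, 68–105.
- [JPB] A. Jaworska-Pastuszak, G. Pastuszak, G. Bobiński, *On Krull-Gabriel dimension of cluster repetitive categories and cluster-tilted algebras*, arXiv:2210.11798.
- [Je] C. U. Jensen, *Les foncteurs dérivés de* $\varprojlim$ *et leurs applications en théorie des modules*, Lecture Notes in Math. 254, Springer, 1972.
- [Kr] H. Krause, *The spectrum of a module category*, Mem. Amer. Math. Soc. 149 (2001), no. 707.
- [P1] G. Pastuszak, *On Krull-Gabriel dimension and Galois coverings*, Adv. Math. 349 (2019), 959–991; arXiv:1801.05979. A later correction is described in [P2, §4.3].
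- [P2] G. Pastuszak, *Covering theory, functor categories and the Krull-Gabriel dimension*, arXiv:2502.17115.
- [P3] G. Pastuszak, *On covering theory and its applications*, arXiv:2503.03591.
- [Pr] M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.
- [Sa] S. Sardar, *Krull-Gabriel dimension of skew group algebras*, arXiv:2601.11512.
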